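# Infinitely many nonradial solutions of the critical Poincaré–Sobolev equation in every dimension $N\ge3$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study real solutions of
$$-\Delta_{\mathbb H^N}u-\lambda u=|u|^{p-1}u,\qquad u\in H^1(\mathbb H^N),\tag{1}$$
where $N\ge3$ and $1<p\le 2^*-1$. Put $\lambda_0=N(N-2)/4$ and $\lambda_1=(N-1)^2/4$. Two solutions are *congruent* if they differ by an isometry and a sign. *Nonradial* means not radial about any point.

**Known results.** For $p=2^*-1$ the following is known.

- A positive solution exists exactly when $N\ge4$ and $\lambda_0<\lambda<\lambda_1$ (Mancini–Sandeep [MS]).
- There is no nontrivial solution for $\lambda\le\lambda_0$. There are infinitely many radial solutions for $N\ge7$ and $\lambda_0<\lambda<\lambda_1$ (Ganguly–Sandeep [GS], following Bhakta–Sandeep [BS]).
- For $N\ge4$ and $\lambda_0<\lambda<\lambda_1$ there are at least $\lfloor N/4\rfloor$ nonradial sign-changing solutions (Manna–Manna [MM]).
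- For $N=3$ there are no positive solutions and no nontrivial radial ones [MS, BS]. To my knowledge, no nontrivial solution was known in this dimension for any $\lambda$.

For $\lambda>\lambda_1$, nonexistence was known for positive solutions [MS], for radial solutions [CM], and under a symmetry assumption called orbit packing [MM]. Question Q3 of [MM] asks about the general case.

**New results.**

**Theorem A.** *Let $N\ge4$, $p=2^*-1$ and $\lambda_0<\lambda<\lambda_1$. Write points of the Poincaré ball as $(z_1,z_2,y)\in\mathbb C^2\times\mathbb R^{N-4}$. For all integers $1\le a\le b$, equation (1) has a solution with the same sign as $\operatorname{Im}(z_1^az_2^b)$ at every point. It is nonradial and has exactly $2\gcd(a,b)$ nodal domains. Different pairs $(a,b)$ give noncongruent solutions.*

**Theorem B.** *Let $N=3$ and $p=5$. There are $\lambda_*>\frac34$, $k_0$ and $c>0$ with the following property. For every $\lambda\in(\frac34,\lambda_*)$ and every $k\ge k_0$, equation (1) has a nonradial sign-changing solution $u_k$, invariant under a rotation of order $k$, with $\int u_k^6\ge ck$. In particular, each such $\lambda$ admits infinitely many noncongruent solutions.*

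**Theorem C.** *Let $N\ge3$, $1<p\le2^*-1$ and $\lambda\ge\lambda_1$. Then (1) has only the zero solution.*

Thus $\lfloor N/4\rfloor$ is replaced by infinity, and existence is extended to dimension three. Theorem C answers Q3 without any symmetry assumption and includes $\lambda=\lambda_1$. Together with [GS], it shows that the range of $\lambda$ in Theorem A is sharp. For $N=3$ I do not settle the range $\lambda_*\le\lambda<1$.

**Sources of the methods.** Theorem A uses the equivariant minimization of [CR, MM] with a new infinite family of groups; related groups appear in [CFS].

Theorem B uses a sign-changing Euclidean bubble inverted at one of its zeros. Sun, Wei and Yang [SWY] arranged such bubbles in an alternating necklace to solve the Brezis–Nirenberg problem in the Euclidean ball. Our necklace is not alternating. It is held in equilibrium by tilting the bubbles, at a spacing where two eigenvalues of their interaction cross.

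Theorem C combines an estimate of Kunze–Stein type with Kato's monotonicity method [K].

## 2. Conformal models

Put $\mu=\lambda-\lambda_0$. Let $\Omega\subset\mathbb R^N$ be a ball, a half-space, or the exterior of a ball with $\infty$ added, and let $\varrho_\Omega^2dx^2$ be its hyperbolic metric. The map $u\mapsto v=\varrho_\Omega^{(N-2)/2}u$ identifies $H^1(\mathbb H^N)$ with $D_0^{1,2}(\Omega)$ and preserves the $L^{2^*}$ norm. Moreover,
$$\int(|\nabla u|^2-\lambda u^2)\,dV=\mathcal Q_\Omega(v):=\int(|\nabla v|^2-\mu\varrho_\Omega^2v^2)\,dx .$$
For $0\le\mu<\frac14$ this form is equivalent to $\int|\nabla v|^2$. The critical equation becomes
$$-\Delta v-\mu\varrho_\Omega^2v=|v|^{2^*-2}v .$$
We also set $\varrho_{\mathbb R^N}=0$.

## 3. Proof of Theorem A

Let $\Pi=\operatorname{Im}(z_1^az_2^b)$. Let $\Lambda$ be the group of maps
$$(z_1,z_2,y)\mapsto(\alpha z_1,\beta z_2,y)\quad\text{and}\quad(z_1,z_2,y)\mapsto(\alpha\bar z_1,\beta\bar z_2,y),$$
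where $|\alpha|=|\beta|=1$ and $\alpha^a\beta^b=1$. Call these maps *even* and *odd* respectively. A function is *equivariant* if even maps preserve it and odd maps reverse its sign. For example, $\Pi$ is equivariant. We need three facts.

1. $\Lambda$ fixes $F=\{z_1=z_2=0\}$ pointwise and contains the circle $(\alpha,\beta)=(e^{ibt},e^{-iat})$. So the number of disjoint images of a ball $B(x,r)$ tends to infinity as $\operatorname{dist}(x,F)/r\to\infty$.
2. Every zero of $\Pi$ is fixed by an odd map. Take $\alpha=z_1/\bar z_1$ and $\beta=z_2/\bar z_2$; if a coordinate vanishes, its coefficient can be chosen freely. Hence continuous equivariant functions vanish on $\{\Pi=0\}$.
3. In the unit ball, $\{\Pi\ne0\}$ is the product of a convex set of values $(|z_1|,|z_2|,y)$ with $\{\sin(a\theta_1+b\theta_2)\ne0\}\subset\mathbb T^2$. It has $2\gcd(a,b)$ components, which $\Lambda$ permutes transitively.

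Call $\Omega$ *admissible* if it is a ball centred on $F$, the exterior of such a ball, or a half-space with normal in $F$. Admissible domains are related by translations along $F$, dilations, and inversions centred on $F$. These maps commute with $\Lambda$. Therefore
$$S=\inf\{\mathcal Q_\Omega(v):v\in D_0^{1,2}(\Omega)\text{ equivariant},\ \|v\|_{2^*}=1\}>0$$
is the same for all admissible $\Omega$. Let $S_*$ be the corresponding infimum for $\Omega=\mathbb R^N$.

**Lemma 1.** *$S_*$ is attained. If $S<S_*$, then $S$ is attained.*

*Proof.* Let $\Omega$ be $\mathbb R^N$ or the unit ball, and let $s$ be the corresponding infimum. The gradient of the quotient at an equivariant function is equivariant. So Ekeland's principle gives a normalized equivariant minimizing sequence with
$$-\Delta v_n-\mu\varrho_\Omega^2v_n-s|v_n|^{2^*-2}v_n\to0\quad\text{in }D_0^{1,2}(\Omega)^* .$$

We use the following compactness theorem [So]. If $v_n$ is bounded in $D^{1,2}(\mathbb R^N)$ and does not tend to zero in $L^{2^*}$, then along a subsequence
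$$\delta_n^{(N-2)/2}v_n(x_n+\delta_n\,\cdot)\rightharpoonup v\ne0$$
for some $x_n$ and $\delta_n>0$.

For a fixed $R$, the integrals of $|v_n|^{2^*}$ over $B(x_n,R\delta_n)$ are then bounded below. By fact 1, $\operatorname{dist}(x_n,F)/\delta_n$ is bounded. We may thus take $x_n\in F$, and then $v$ is equivariant.

Since $v\neq0$, a subsequence of the domains $(\Omega-x_n)/\delta_n$ converges to a domain $\Omega'$, which is an admissible ball, an admissible half-space, or $\mathbb R^N$. Their weights converge to $\varrho_{\Omega'}$ locally uniformly in $\Omega'$. Hence $v\in D_0^{1,2}(\Omega')$ solves $-\Delta v-\mu\varrho_{\Omega'}^2v=s|v|^{2^*-2}v$, and
$$\mathcal Q_{\Omega'}(v)/\|v\|_{2^*}^2=s\|v\|_{2^*}^{2^*-2}\le s .$$
For $\Omega=\mathbb R^N$ this proves the first claim. For the ball, $S<S_*$ excludes $\Omega'=\mathbb R^N$, so a multiple of $v$ attains $S$. ∎

**Lemma 2.** $S<S_*$.

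*Proof.* Let $U$ attain $S_*$. It is $C^1$ by elliptic regularity, and $U(0)=0$. Let $U_r=\eta(|x|/r)U$, where $\eta$ is smooth, $\eta=0$ on $[0,2]$ and $\eta=1$ on $[3,\infty)$. Since $|U(x)|\le C|x|$ near $0$, the cutoff changes $\int|\nabla U|^2$ and $\int|U|^{2^*}$ by $O(r^N)$.

On $\Omega=\{|x|>r\}$ we have $\varrho_\Omega=2r/(|x|^2-r^2)\ge2r/|x|^2$. Thus $\int\varrho_\Omega^2U_r^2\ge cr^2$, and $S\le S_*+Cr^N-c\mu r^2<S_*$ for small $r$. ∎

Now take a minimizer in the unit ball. A multiple of it gives an equivariant solution $u\in C^2$ of (1). By fact 2, $\tilde u=|u|\operatorname{sgn}\Pi$ is locally Lipschitz and equivariant, with $|\tilde u|=|u|$ and $|\nabla\tilde u|=|\nabla u|$ almost everywhere. So $\tilde u$ also minimizes the quotient and solves (1). By the strong maximum principle and fact 3, it has no zero in $\{\Pi\ne0\}$.

Its zero set contains a complete geodesic. A radial function with this property vanishes outside a compact set, so $\tilde u$ is nonradial.

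Away from $F$, which has codimension four, the zero set is a smooth hypersurface, except that $a$ sheets cross along $\{z_1=0\}$ and $b$ sheets cross along $\{z_2=0\}$. It therefore determines $(a,b)$. This proves Theorem A. ∎

## 4. Proof of Theorem B

In the half-space model we must solve
$$-\Delta w-\mu y_3^{-2}w=w^5,\qquad w\in D_0^{1,2}(\mathbb R^3_+).\tag{2}$$
We assume $0<\mu\le\frac18$ and that $k$ is large. Constants are independent of $\mu$ and $k$, and $o(1)$ refers to the joint limit $\mu\to0$, $k\to\infty$.

### 4.1 The building block

We use the following theorem about the solutions constructed in [DMPP].

**Theorem (Musso–Wei [MW]).** *There is a sign-changing solution $W\in D^{1,2}(\mathbb R^3)$ of $-\Delta W=W^5$ such that the kernel of $\Delta+5W^4$ in $D^{1,2}$ is the tangent space to the orbit of $W$ under the Möbius group.*

Let $\iota(x)=(2x,|x|^2-1)/(1+|x|^2)$, and let $\widetilde W\in C^\infty(S^3)$ correspond to $W$ under this conformal map. For $R\in SO(4)$ and $\xi=(P,\varepsilon,R)\in\mathbb R^3\times\mathbb R_+\times SO(4)$, put
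$$W_R(x)=\Big(\frac2{1+|x|^2}\Big)^{1/2}\widetilde W(R\,\iota(x)),\qquad W_\xi(y)=\varepsilon^{-1/2}W_R\Big(\frac{y-P}\varepsilon\Big).$$
By the Iwasawa decomposition, $\xi$ parametrizes the identity component of the Möbius group. So $K_\xi=\ker(\Delta+5W_\xi^4)$ is spanned by $\varepsilon\partial_PW_\xi$, $\varepsilon\partial_\varepsilon W_\xi$ and $\partial_RW_\xi$. Transporting a fixed basis of the kernel at $W$ gives a basis $Z_1,\dots,Z_n$ of $K_\xi$ that is smooth in $\xi$.

At infinity,
$$W_R=\frac Q{|x|}+\frac{D\cdot x}{|x|^3}+O(|x|^{-3}),\qquad4\pi Q=\int W_R^5,\quad4\pi D=\int xW_R^5 .$$
Here $Q$ and $D$ are constant multiples of the value and the gradient of $\widetilde W\circ R$ at the north pole. If $Q=0$, then $b:=\int W_R^2$ is finite, and integration by parts using $\Delta|x|=2/|x|$ gives
$$\iint|x-x'|\,W_R^5(x)W_R^5(x')\,dx\,dx'=-8\pi b.\tag{3}$$

### 4.2 The limiting reduced energy

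Write $\bar y=(y_1,y_2,-y_3)$. The regular part of the Dirichlet Green function of $\mathbb R^3_+$, periodized in the direction $e_2$ and multiplied by $4\pi$, is
$$H_0(y,y')=-\frac1{|y-\bar y'|}+\sum_{j\ne0}\Big(\frac1{|y-y'-je_2|}-\frac1{|y-\bar y'-je_2|}\Big).$$
For $q\in\mathbb R$ and $D\in\mathbb R^3$ define
$$\mathcal H_h(q,D)=(q+D\cdot\nabla_y)(q+D\cdot\nabla_{y'})H_0\big|_{y=y'=he_3}.$$
By Poisson summation [GR, 8.526], $H_0(he_3,he_3)=2m(h)$, where
$$m(h)=\gamma_E+\log h-2\sum_{l\ge1}K_0(4\pi lh).$$
Here $\gamma_E$ is Euler's constant, and $K_0,K_1$ denote the modified Bessel functions.

Let a dot denote $h\,d/dh$, and let $\zeta=\zeta(3)$. At $y=y'=he_3$, the unreflected terms of $H_0$ have zero gradient and Hessian $2\zeta\operatorname{diag}(-1,2,-1)$ in $y$. The reflected terms form a harmonic function. On the plane $y_2=y_2'$ it equals $2m(|y-\bar y'|/2)$ up to a constant, so its Hessian is $(2h^2)^{-1}\operatorname{diag}(\dot m,-\ddot m,\ddot m-\dot m)$.

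Completing the square gives, where $m\neq0$,
$$-h^3\mathcal H_h(q,D)=-2mh^3\Big(q+\frac{\dot mD_3}{2hm}\Big)^2+\sum_{i=1}^3A_i(h)D_i^2,\tag{4}$$
with
$$A_1=-2\zeta h^3+\tfrac h2\dot m,\qquad A_2=4\zeta h^3-\tfrac h2\ddot m,\qquad A_3=-2\zeta h^3+\tfrac h2\Big(\dot m-\ddot m+\frac{\dot m^2}m\Big).$$

**Lemma 3.** *The function $A(h,\omega)=\sum A_i(h)\omega_i^2$, $\omega\in S^2$, has a nondegenerate critical point $(h_0,\omega_0)$ with $h_0>\frac12$, $m(h_0)>0$ and $A_0:=A(h_0,\omega_0)>0$.*

*Proof.* Let $h\ge\frac12$ and $x_l=4\pi lh$. Then
$$\dot m=1+2\sum x_lK_1(x_l),\qquad\ddot m=-2\sum x_l^2K_0(x_l),\qquad\dddot m=2\sum x_l^2\big(x_lK_1(x_l)-2K_0(x_l)\big).$$
We have $0<K_0(x)<K_1(x)<e^{-x}$ for $x\ge2\pi$, and $2\sum x_l^3e^{-x_l}<1$. Hence
$$1<\dot m<2,\qquad\ddot m<0,\qquad0<\dddot m<1 .$$
Since $m(\frac12)<\gamma_E-\log2<0$, the function $m$ has a unique zero $h_*>\frac12$.

For $h>h_*$ we have $A_2>0$ and $A_1<A_3$. Writing $s=\dot m/m>0$, we also have
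$$\tfrac2h\dot A_2=24\zeta h^2-\ddot m-\dddot m>0,$$
$$\tfrac2h\dot A_3=-12\zeta h^2-\dddot m+2s\ddot m+\dot m(1+s-s^2)<-3+\tfrac54\dot m<0 .$$
The difference $A_3-A_2$ tends to $+\infty$ as $h\downarrow h_*$ and to $-\infty$ as $h\to\infty$. Let $h_0$ be its zero.

In the coordinates $(h,\omega_1,\sigma)$, where $\sigma=\omega_3^2$ and $\omega_2,\omega_3>0$,
$$A=A_2+(A_1-A_2)\omega_1^2+(A_3-A_2)\sigma .$$
This is critical at $h=h_0$, $\omega_1=0$, $\sigma=\dot A_2/(\dot A_2-\dot A_3)\in(0,1)$. The critical value is $A_2(h_0)>0$. The Hessian determinant is $-2(A_1-A_2)(A_3'-A_2')^2\ne0$. ∎

Let $\mathcal M=\{R:Q=0,\ D\ne0,\ D/|D|=\omega_0\}$. Since $\widetilde W$ changes sign, Hopf's lemma gives a zero with nonzero gradient. Rotating $x$ rotates $D$ and leaves $Q$, $|D|$ and $b$ unchanged. Hence $\mathcal M$ is nonempty, and $R\mapsto(Q,D/|D|)$ is a submersion along $\mathcal M$.

The function $\beta=|D|^4/b^3$ is continuous on the compact set $\overline{\mathcal M}$ and vanishes on $\overline{\mathcal M}\setminus\mathcal M$. So $\mathcal N=\{\beta\ge\frac12\max\beta\}$ is a compact subset of $\mathcal M$.

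Near $\mathcal N$ we use coordinates $R=R(Q,\omega,\nu)$ on $SO(4)$, where $\omega=D/|D|$, $\nu\in\mathcal M$ and $R(0,\omega_0,\nu)=\nu$. We vary $\omega$ by rotating $x$, so that at $Q=0$ the quantities $|D|$ and $b$ depend only on $\nu$. With these values of $|D|$ and $b$, define
$$\Psi(t,q,h,\omega,\nu)=-\tfrac12bt^2-2\pi t^3h^3\,\mathcal H_h(q,|D|\omega).$$
By (4) and Lemma 3, for each $\nu$ the function $\Psi(\cdot,\nu)$ has the nondegenerate critical point
$$h=h_0,\quad\omega=\omega_0,\quad q=-\frac{\dot m\,|D|\,\omega_{0,3}}{2h_0m},\quad t=\frac b{6\pi|D|^2A_0}.\tag{5}$$
The critical value is $-1/(216\pi^2A_0^2\beta(\nu))$. Its maximum over $\mathcal N$ is attained only in the interior of $\mathcal N$.

From now on $\mathbf x=(t,q,h,\omega,\nu)$ ranges over a fixed small compact neighbourhood of the points (5) with $\nu\in\mathcal N$.

### 4.3 The Green operator

Let $\Gamma$ be the group generated by the rotation $\gamma$ through $2\pi/k$ about the $y_3$-axis. Let $\Sigma=\{|\arg(y_1+iy_2)|<\pi/k,\ y_3>0\}$. We identify functions on $\Sigma$ with $\Gamma$-invariant functions. To $\mathbf x$ we associate $\xi=(P,\varepsilon,R)$ by
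$$P=(k/2\pi,0,h),\qquad\varepsilon=\mu ht,\qquad R=R(\varepsilon q,\omega,\nu).$$
Let $P_0=(k/2\pi,0,h_0)$, and let $B\subset\Sigma$ be the Euclidean ball $B(P,\frac14)$.

Let $d$ be the hyperbolic distance and $\kappa=\sqrt{1/4-\mu}$. The inverse $G$ of $-\Delta-\mu y_3^{-2}$ has kernel
$$\mathcal G(y,y')=\frac{e^{-\kappa d}}{4\pi|y-y'|\cosh(d/2)},\qquad\sinh\frac d2=\frac{|y-y'|}{2\sqrt{y_3y_3'}} .$$
This is the conformal transform of the hyperbolic kernel $e^{-\kappa d}/(4\pi\sinh d)$. Splitting $e^{-\kappa d}=\cosh\kappa d-\sinh\kappa d$ gives, on $B\times B$,
$$4\pi\sum_{g\in\Gamma}\mathcal G(y,gy')=\frac1{|y-y'|}-\mu|y-y'|\,T(y,y')+H(y,y').\tag{6}$$
The functions $T$ and $H$ are smooth with uniformly bounded derivatives, and $T(y,y)=1/(2y_3^2)$.

For $0<|j|\le k/2$, the term $g=\gamma^j$ is $O(j^{-2})$ together with all its derivatives. After a horizontal translation taking $P$ to $he_3$, the map $\gamma^j$ converges to translation by $je_2$. Hence $H\to H_0$ with all derivatives.

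To obtain estimates uniform in $k$ we use the weight
$$\psi(y)=\sum_{g\in\Gamma}\cosh^{-5/4}d(y,gP_0).$$
For $y\in\Sigma$ and $|j|\le k/2$ we have $|y-\gamma^jP_0|\ge c(|y-P_0|+|j|)$. So $\psi\le Cy_3^{5/4}(1+|y-P_0|)^{-3/2}$ on $\Sigma$. It follows that
$$\psi\le C,\qquad\int_\Sigma\psi^6\,dV\le C .$$
Also $\psi\ge c$ on $B$. Direct computation gives $-\Delta_{\mathbb H^3}\psi\ge\frac{15}{16}\psi$, and hence $(-\Delta_{\mathbb H^3}-\lambda)^{-1}\psi\le16\psi$.

Let $\mathsf B_y$ be the hyperbolic unit ball about $y$. Define Banach spaces $X$ and $Y$ of $\Gamma$-invariant functions by the norms
$$\|v\|_X=\sup_y\psi(y)^{-1}\|v\|_{L^6(\mathsf B_y)},\qquad\|f\|_Y=\sup_y\psi(y)^{-5}\|f\|_{L^{6/5}(\mathsf B_y)},$$
taken with Lebesgue measure. Then
$$\|v_1\cdots v_5\|_Y\le\prod\|v_i\|_X,\qquad\int_\Sigma|fv|\le C\|f\|_Y\|v\|_X,\qquad\|Gf\|_X\le C\|f\|_Y.\tag{7}$$
The first two bounds follow from Hölder's inequality and the bound on $\int_\Sigma\psi^6dV$.

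For the third, apply the Hardy–Littlewood–Sobolev inequality to the part of $f$ within hyperbolic distance $3$ of $y$. For the remaining part, the kernel and $\psi$ vary by bounded factors on unit balls. Its contribution to the $L^6(\mathsf B_y)$ norm is therefore at most
$$C\|f\|_Y\,\big[(-\Delta_{\mathbb H^3}-\lambda)^{-1}\psi^5\big](y)\le C\|f\|_Y\,\psi(y).$$
Finally $Y\subset L^{6/5}(\mathbb R^3_+)$, so $G$ maps $Y$ into $D_0^{1,2}(\mathbb R^3_+)$.

**Derivatives in the parameters.** Let $\Phi_h(y)=y+(h-h_0)\vartheta(y_3)e_3$, where $\vartheta\in C_c^\infty(0,\infty)$ equals $1$ on $[h_0-\frac13,h_0+\frac13]$. This diffeomorphism commutes with $\Gamma$ and translates $B(P_0,\frac14)$ onto $B$.

We write $O_2(\cdot)$ for a bound that also holds for the first and second derivatives in $\mathbf x$. Functions of $y$ are composed with $\Phi_h$ before they are differentiated, so that the bubble does not move.

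The functions $\log|\Phi_hy-\Phi_hy'|$ and $\log(\Phi_hy)_3$ have bounded $h$-derivatives. So the formula for $\mathcal G$ gives
$$|\partial_h^j\,\mathcal G(\Phi_hy,\Phi_hy')|\le C_j\,\mathcal G(y,y').$$
The Jacobian of $\Phi_h$ also has bounded derivatives. Thus the operator $G:Y\to X$ and the pairing in (7) are $O_2(1)$.

### 4.4 The approximate solution

Let $\chi=\chi_0(|y-P|/P_3)$, where $\chi_0$ is a fixed cutoff that equals $1$ near $0$, chosen so that $\chi$ is supported in $B(P,\frac18)$. Put
$$f=\chi W_\xi^5,\qquad U=Gf,\qquad I(w)=\int_\Sigma\Big(\tfrac12|\nabla w|^2-\tfrac\mu2y_3^{-2}w^2-\tfrac16w^6\Big).$$

**Lemma 4.** *We have $U-1_BW_\xi=O_2(\varepsilon^{3/2})$ in $X$ and $U^5-f=O_2(\varepsilon^2)$ in $Y$. With $c_0=\frac13\int W^6$,*
$$\mu^{-3}\big(I(U)-c_0\big)\to\Psi\quad\text{in }C^2 .$$

*Proof.* Since $Q=\varepsilon q$, the expansion of $W_R$ gives
$$W_\xi(P+y)=O_2\big(\varepsilon^{3/2}(1+|y|)(\varepsilon+|y|)^{-2}\big).$$
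Consequently
$$\int_Bf=4\pi\varepsilon^{3/2}q+O_2(\varepsilon^{15/2}),\qquad\int_B(y-P)f=4\pi\varepsilon^{3/2}|D|\omega+O_2(\varepsilon^{5/2}).\tag{8}$$
Also $\int_B|y-P|^j|f|\le C\varepsilon^{j+1/2}$ for $j\le2$, and the same holds for the parameter derivatives of $f$. In particular, the integral of $f$ against a kernel that is uniformly bounded and Lipschitz, together with its parameter derivatives, is $O_2(\varepsilon^{3/2})$.

By (6), on $B$ we have $U=W_\xi+\theta$, where
$$\theta=\frac1{4\pi}\int_B\big(H-\mu|y-y'|T\big)f(y')\,dy'+O_2(\varepsilon^{15/2})=O_2(\varepsilon^{3/2}).$$
For $y\in\Sigma\setminus B$ and $y'\in B(P,\frac18)$, the kernel $\sum_g\mathcal G(y,gy')$ and its derivatives in $y'$ and $h$ are $O(y_3^{-1/2}\psi(y))$. So $U=O_2(\varepsilon^{3/2}y_3^{-1/2}\psi)$ there. This proves the first claim. The second follows because $\|W_\xi^4\|_{6/5}\le C\varepsilon^{1/2}$.

Since $\int W_\xi^4\le C\varepsilon$,
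$$I(U)=\tfrac12\int_BfU-\tfrac16\int_\Sigma U^6=c_0-\tfrac12\int_Bf\theta+O_2(\varepsilon^4).$$
Expand $H$ by Taylor's formula in each variable in turn and use (8). For the term containing $T$, use (3). This gives
$$\iint Hff=16\pi^2\varepsilon^3\big(\mathcal H_h(q,|D|\omega)+o(1)\big),\qquad\iint|y-y'|\,Tff=-\frac{4\pi b\,\varepsilon^2}{h^2}+O_2(\varepsilon^3),$$
where the $o(1)$ is in $C^2$. Hence, in $C^2$,
$$I(U)=c_0-2\pi\varepsilon^3\mathcal H_h(q,|D|\omega)-\frac{\mu b\varepsilon^2}{2h^2}+o(\mu^3).$$
Substituting $\varepsilon=\mu ht$ finishes the proof. ∎

### 4.5 The reduction

Put $E_j=\chi W_\xi^4Z_j$, which is $O_2(1)$ in $Y$. We look for $w=U+\phi$ with $\phi\in X$, and for $\mathbf c\in\mathbb R^n$, such that
$$w=G\Big(w^5+\sum c_jE_j\Big),\qquad\int_BE_j\phi=0\quad(1\le j\le n).\tag{9}$$

**Lemma 5.** *Problem (9) has a unique solution $(\phi,\mathbf c)$ in a ball of fixed small radius. It is smooth in the parameters, $(\phi,\mathbf c)=O_2(\varepsilon^2)$, and $I(w)=I(U)+O_2(\varepsilon^4)$.*

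*Proof.* Write $Z=\sum c_jZ_j$. We first record a Euclidean estimate for $\varphi\in D^{1,2}(\mathbb R^3)$:
$$\|\varphi\|_6+|\mathbf c|\le C\big\|\Delta\varphi+W_\xi^4(5\varphi+Z)\big\|_{6/5}+C\sum_j\Big|\int W_\xi^4Z_j\varphi\Big|.\tag{10}$$
The operator on the right is Fredholm from $D^{1,2}\times\mathbb R^n$ to its dual. It is injective: testing with $Z$ gives $Z=0$, and then $\varphi\in K_\xi$ is orthogonal to $K_\xi$. This proves (10). By conformal invariance, $C$ is independent of $\xi$.

Now consider, on $X\times\mathbb R^n$, the operator
$$L(\phi,\mathbf c)=\Big(\phi-G\big[\chi W_\xi^4(5\phi+Z)\big],\ \Big(\int_BE_j\phi\Big)_j\Big).$$
The map $\phi\mapsto G[\chi W_\xi^4\phi]$ is compact, by local elliptic regularity and because the decay rate $1+\kappa$ exceeds $\frac54$. So $L$ is Fredholm of index zero.

Suppose $L(\phi,\mathbf c)$ has norm $\delta$, and let $M=\|\phi\|_X+|\mathbf c|$. Let $\varphi$ be the Newtonian potential of the single bump $\chi W_\xi^4(5\phi+Z)$. This bump has $L^1$ norm $O(\varepsilon^{1/2}M)$, so (6) gives
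$$\|\phi-\varphi\|_{L^6(B)}\le C\delta+o(1)M .$$
Also $\|\varphi\|_6\le CM$ and $\|(1-\chi)W_\xi^4\|_{3/2}=o(1)$. So the right side of (10) is at most $C\delta+o(1)M$. By (7),
$$M\le C\big(\delta+\|\phi\|_{L^6(B)}+|\mathbf c|\big)\le C\delta+o(1)M .$$
Thus $L$ has a uniformly bounded inverse.

Problem (9) reads
$$L(\phi,\mathbf c)=\Big(G\big[(U+\phi)^5-f-5\chi W_\xi^4\phi\big],\,0\Big).$$
By (7) and Lemma 4, the right side is a polynomial in $\phi$ with $O_2(1)$ coefficients. Its constant term is $O_2(\varepsilon^2)$ and its linear term has norm $o(1)$. The contraction principle gives existence, uniqueness and smoothness. Differentiating the equation twice gives $(\phi,\mathbf c)=O_2(\varepsilon^2)$.

Finally, $\phi=Gg$ with $g=w^5+\sum c_jE_j-f=O_2(\varepsilon^2)$ in $Y$. By (7),
$$I(w)-I(U)=\int_\Sigma\Big((f-U^5)\phi+\tfrac12g\phi-\tfrac16\big(w^6-U^6-6U^5\phi\big)\Big)=O_2(\varepsilon^4).\qquad∎$$

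### 4.6 Conclusion

**A critical point of the reduced energy.** Let $J=I(w)$. By Lemmas 4 and 5, $\mu^{-3}(J-c_0)\to\Psi$ in $C^2$. So there are $\mu_0>0$ and $k_0$ such that the following holds for all $\mu<\mu_0$ and all $k\ge k_0$.

By the implicit function theorem, $J(\cdot,\nu)$ has a critical point near (5) that depends smoothly on $\nu\in\mathcal N$. Its critical value, as a function of $\nu$, has an interior maximum. This gives a critical point of $J$ in all the variables $\mathbf x$.

These variables are coordinates on the slice $\{P_1=k/2\pi,\ P_2=0\}$ of the full parameter space. Problem (9) remains uniquely and smoothly solvable for $\xi$ near the slice. It is covariant under rotations about the $y_3$-axis and under dilations about the origin, so $J$ is locally invariant under both. Their orbits are transverse to the slice. Thus we have a critical point of $J$ with respect to all of $\xi$.

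**The multipliers vanish.** At this point let $Z=\sum c_jZ_j$ and $E=\sum c_jE_j$. By the Musso–Wei theorem there is a combination $\partial$ of $\varepsilon\partial_P$, $\varepsilon\partial_\varepsilon$ and $\partial_R$, with coefficients $O(|\mathbf c|)$, such that $\partial W_\xi=Z$. In this paragraph derivatives are taken at fixed $y$. Differentiating the constraints in (9), we get
$$0=\partial J=\int_BE\,\partial w=\int_BE\,\partial U-\sum c_j\int_B(\partial E_j)\phi .$$
The last sum is $O(\varepsilon^2|\mathbf c|^2)$. By (6),
$$\partial U=G\big[5\chi W_\xi^4Z+(\partial\chi)W_\xi^5\big]=Z+o(1)|\mathbf c|\quad\text{in }L^6(B).$$
Hence $\int W_\xi^4Z^2=o(1)|\mathbf c|^2$. The left side is a fixed positive definite form in $\mathbf c$, so $\mathbf c=0$ and $w$ solves (2).

**Properties of the solution.** We have $\|w-1_BW_\xi\|_{L^6(\Sigma)}=o(1)$. So $u_k=y_3^{1/2}w$ changes sign, and $\int u_k^6\,dV=k(3c_0+o(1))$.

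Suppose $u_k$ were radial. A nonzero radial $L^6$ function has only one centre, since two centres would make it invariant under a translation. The centre would thus lie on the axis of $\Gamma$, and $w$ would be invariant under all rotations about that axis. This is impossible, because almost all of $\int_\Sigma w^6$ is carried by $B(P,\sqrt\varepsilon)$. Theorem B follows with $\lambda_*=\frac34+\mu_0$. ∎

## 5. Proof of Theorem C

Put $\rho=(N-1)/2$ and $\lambda=\rho^2+\tau^2$ with $\tau\ge0$. Let $u$ solve (1), let $V=|u|^{p-1}$, and let $r$ be the distance from a fixed point.

By the Brezis–Kato argument and elliptic estimates on unit balls, $u$ is $C^2$, is bounded, and tends to $0$ at infinity. See [BS, §4]; that argument is local and works for every $\lambda$.

**Step 1: a pointwise inequality.** For $\operatorname{Re}\sigma>0$, the resolvent $\mathcal R_\sigma=(-\Delta-\rho^2+\sigma^2)^{-1}$ is convolution with
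$$G_\sigma(d)=\frac{\Gamma(\rho+\sigma)}{(4\pi)^{N/2}\,\Gamma(\sigma+\frac12)}\int_0^1\frac{(t(1-t))^{\sigma-1/2}}{(\cosh^2(d/2)-t)^{\rho+\sigma}}\,dt .$$
This is Euler's integral for the classical hypergeometric kernel; see [GZ]. It shows that:

- $|G_\sigma|\le CG_0$ for bounded $\sigma$;
- $G_0$ is $O(d^{2-N})$ for $d\le1$ and $O(e^{-\rho d})$ for $d\ge1$;
- $G_\sigma\ge c_\sigma e^{-(\rho+\sigma)d}$ for real $\sigma>0$.

Take $\sigma^2=-\tau^2+i\eta$ with $\eta\downarrow0$. Then $u=\mathcal R_\sigma(Vu)+i\eta\mathcal R_\sigma u$. The Laplacian of $\mathbb H^N$ has no $L^2$ eigenvalues, so the last term tends to $0$ in $L^2$ by the spectral theorem. Therefore
$$|u|\le C\,G_0*(V|u|).\tag{11}$$

**Step 2: $V$ decays exponentially.** Let $s=p+1>2$, and let $T_n$ be convolution with $1_{\{n\le d<n+1\}}$. Its norm from $L^1$ to $L^\infty$ is at most $1$. Comparison with $G_\sigma$ bounds its norm on $L^2$ by $C_\sigma e^{(\rho+\sigma)n}$ for every $\sigma>0$. By interpolation,
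$$\|T_n\|_{L^{s'}\to L^s}\le C_\sigma e^{2(\rho+\sigma)n/s}.$$
Choose $\sigma,\epsilon>0$ with $\epsilon+2(\rho+\sigma)/s<\rho$. Then convolution with $e^{\epsilon d}G_01_{\{d\ge1\}}$ maps $L^{s'}$ to $L^s$. Convolution with $e^{\epsilon d}G_01_{\{d<1\}}$ is bounded on $L^s$.

The bounded weights $\omega_n=e^{\epsilon\min(r,n)}$ satisfy $\omega_n(x)\le e^{\epsilon d(x,x')}\omega_n(x')$. So (11) and Hölder's inequality give
$$\|\omega_nu\|_s\le C_R+C\big(\|V\|_{L^\infty(r>R)}+\|V\|_{L^{s/(s-2)}(r>R)}\big)\|\omega_nu\|_s,$$
with constants independent of $n$. Since $u\in L^s$ and $u\to0$, the last term can be absorbed for large $R$. Hence $e^{\epsilon r}u\in L^s$.

Local estimates give $|u(x)|\le C\|u\|_{L^s(B(x,1))}\le Ce^{-\epsilon r}$. Thus $V\le Ce^{-\delta r}$ for some $\delta\in(0,2)$.

**Step 3: decay on spheres.** Let $w(r)=\sinh^\rho r\;u(r,\cdot)$, and let norms and inner products be those of $L^2(S^{N-1})$. With $\mathcal A=-\Delta_{S^{N-1}}+\rho(\rho-1)\ge0$,
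$$w''=\frac{\mathcal Aw}{\sinh^2r}-(\tau^2+V)w .$$
Write $a[w]=\langle\mathcal Aw,w\rangle/\sinh^2r$. Since $u\in H^1$, the functions $\|w\|^2$, $\|w'\|^2$ and $a[w]$ are integrable on $(1,\infty)$.

The integrable function $\mathcal E=\|w'\|^2+\tau^2\|w\|^2-a[w]$ satisfies
$$\mathcal E'=2\coth r\;a[w]-2\langle Vw,w'\rangle .$$
Put $z(r)=\int_r^\infty a[w]$. Integrating from $r$ to infinity gives $-\mathcal E\ge2z-Ce^{-\delta r}$, and hence
$$\|w'\|^2+z'+2z\le Ce^{-\delta r}.$$
It follows first that $z=O(e^{-\delta r})$, and then that $\int_r^\infty\|w'\|^2=O(e^{-\delta r})$. Thus $\|w(r)\|\le\int_r^\infty\|w'\|=O(e^{-\delta r/2})$. In particular,
$$\int_1^\infty r^M\big(\|w\|^2+\|w'\|^2\big)\,dr<\infty\quad\text{for every }M.\tag{12}$$

**Step 4: $u$ vanishes.** Fix $R\ge2$ such that $V\le r^{-2}$ for $r\ge R$. For $l\ge1$ put $v=r^lw$ and
$$\mathcal E_l=\|v'\|^2+\Big(\tau^2+\frac{l(l+1)}{r^2}\Big)\|v\|^2-a[v].$$
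The equation for $w$ gives
$$r^{-3}(r^3\mathcal E_l)'=\frac{4l+3}r\|v'\|^2+\Big(\frac{3\tau^2}r+\frac{l(l+1)}{r^3}\Big)\|v\|^2+\Big(2\coth r-\frac3r\Big)a[v]-2\langle Vv,v'\rangle .$$
This is nonnegative for $r\ge R$, because $2|\langle Vv,v'\rangle|\le r^{-1}\|v'\|^2+r^{-3}\|v\|^2$.

Suppose $w(r_0)\ne0$ for some $r_0\ge R$. Then $\mathcal E_l(r_0)>0$ for large $l$, so $r^3\mathcal E_l\ge c>0$ on $[r_0,\infty)$. But $\mathcal E_l\le C_lr^{2l}(\|w\|^2+\|w'\|^2)$, which contradicts (12).

Hence $u=0$ for $r\ge R$. Since $V$ is bounded, unique continuation gives $u\equiv0$. ∎

For $\lambda>\lambda_1$, Steps 3 and 4 can be replaced by the theorem of Borthwick and Marzuola [BM] that is used in [MM]. Steps 1 and 2 are what remove the symmetry assumption.
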